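\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{qui}[thmi]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Growth determines containment]{Growth Determines Containment in Hartnell's Firefighter Problem on Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to rescaling by constants, how many firefighters are needed to contain every finite fire on an infinite vertex-transitive graph. Let $\beta$ be the growth function, and let $F(n)$ be the number of vertices that may be protected during the first $n$ turns. Our first result is that some finite fire cannot be contained if $8rF(4r)\leq\beta(r)$ for all large $r$. Hence the threshold for $F$ is $\beta(n)/n$ in every growth regime, and the quasi-isometry invariants of Dyer, Mart\'inez-Pedroza and Thorne carry exactly the same information as the growth type. This settles the case of groups of intermediate growth and answers a question of Amir, Baldasso and Kozma on Grigorchuk's group. A second result is that time has to be rescaled. The constant $4$ is optimal in the version of the bound for a prescribed initial fire, and for the containment property it cannot be lowered below $e$.
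\end{abstract}

\maketitle

\section*{Introduction}

In Hartnell's firefighter game~\cite{Ha95}, a finite set of vertices of a graph $G$ is set on fire. In turn $n\geq1$ a player protects up to $f_n$ vertices that are not burning, and then every unprotected neighbor of a burning vertex ignites. Both states are permanent. The fire is \emph{contained} if only finitely many vertices ever burn, and $G$ has the \emph{$\{f_n\}$-containment property} if every finite initial fire can be contained. All graphs in this article are infinite, connected and locally finite. We write $F(n)=f_1+\dots+f_n$, and $\beta(n)$ denotes the number of vertices within distance $n$ of a base vertex.

Dyer, Mart\'inez-Pedroza and Thorne~\cite{DMT17} showed that $O(n^{d-2})$ firefighters per turn suffice when $\beta(n)=O(n^d)$. Their main theorem is that containment properties of bounded degree graphs are invariant under quasi-isometry, up to a rescaling of the sequence. Fast growth is no obstruction to containment in an arbitrary graph~\cite[Example 2.7]{DMT17}, but they asked whether it is one in groups.

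Two regimes are understood for Cayley graphs. Lehner~\cite{Le19} proved that the critical exponential rate of $f_n$ is the exponential growth rate. Amir, Baldasso and Kozma~\cite{ABK20} proved that $o(n^{d-2})$ firefighters do not suffice when the growth has degree at least $d$. Between these regimes the known bounds do not match. For growth $e^{n^\alpha}$, the lower bound of~\cite{ABK20} reaches only the exponent $\alpha/(\alpha+1)$. Amir and Yang~\cite{AY} reached the exponent $\alpha$ for a family of permutational wreath products, by finding large trees inside them. The following bound needs no assumption on the growth or on the algebraic structure.

\begin{thmi}[Theorem~\ref{thm:lower}]\label{i:lower}
Let $G$ be a vertex-transitive graph, and consider the inequality
\begin{equation}\label{eq:main}
8r\,F(4r)\leq\beta(r).
\end{equation}
\begin{enumerate}
\item If~\eqref{eq:main} holds for all large integers $r$, then $G$ does not have the $\{f_n\}$-containment property.
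\item If~\eqref{eq:main} holds for all integers $r\geq1$ and $G$ is unimodular, for instance a Cayley graph, then a fire starting at a single vertex cannot be contained.
\end{enumerate}
\end{thmi}

We say that $G$ has the \emph{coarse $\{f_n\}$-containment property} if, for some integer $C\geq1$, it has the containment property for the sequence with partial sums $CF(Cn)$. For non-decreasing non-zero sequences, this is containment up to the equivalence used in~\cite{DMT17}. Our main result computes this quasi-isometry invariant.

\begin{thmi}[Theorem~\ref{thm:char}]\label{i:char}
Let $G$ be a graph of bounded degree that is quasi-isometric to a vertex-transitive graph, and let $\{f_n\}$ be any sequence of non-negative integers. Then $G$ has the coarse $\{f_n\}$-containment property if and only if there is $C$ such that
\[ \beta(n)\leq Cn\,F(Cn)\quad\text{for infinitely many }n. \]
\end{thmi}

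\begin{cori}[Corollary~\ref{cor:complete}]
Two such graphs have the same coarse containment properties if and only if their growth functions are equivalent.
\end{cori}

Along the way we extend the invariance theorem of~\cite{DMT17} from quasi-isometries to all Lipschitz maps with fibers of bounded size (Proposition~\ref{prop:regular}). Theorem~\ref{i:lower} includes the polynomial lower bound of~\cite{ABK20}. In the intermediate regime it gives the exact exponent.

\begin{cori}[Corollary~\ref{cor:exponent}]\label{i:exponent}
For every vertex-transitive graph $G$,
\[ \inf\bigl\{\gamma>0 : G\text{ has the }\{\lfloor e^{n^\gamma}\rfloor\}\text{-containment property}\bigr\}
=\liminf_{n\to\infty}\frac{\log\log\beta(n)}{\log n}. \]
\end{cori}

For the first Grigorchuk group, the lower bound in~\cite{ABK20} has exponent $1/2$, and it is asked there whether $O(e^{n^{1/2+\epsilon}})$ firefighters suffice for every $\epsilon>0$. Erschler and Zheng~\cite{EZ20} proved that for this group $\log\log\beta(n)/\log n$ tends to $\log2/\log\lambda_0\approx0.7674$, where $\lambda_0$ is the positive root of $x^3-x^2-2x-4$. By Corollary~\ref{i:exponent}, this number is the critical exponent for containment, and the answer is negative.

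\subsection*{The rescaling of time.}
One would like to compare $F(n)$ with $\beta(n)$ itself, up to polynomial factors, and not with $\beta(n/4)$. This is possible for polynomial growth. For graphs of \emph{homogeneous growth}, an expansion condition on spheres, containment forces $\sum f_n/s_n=\infty$ when $\{f_n\}$ is non-decreasing~\cite[Theorem 5]{DMT17}; here $s_n$ is the size of the sphere of radius $n$. We show that no such statement holds for all Cayley graphs. First, the constant $4$ in Theorem~\ref{i:lower}(2) is best possible, even at the price of any polynomial factor and any fixed enlargement of the initial fire.

\begin{thmi}[Theorem~\ref{thm:four}]\label{i:four}
Let $1\leq a<4$, and let $C,d,m$ be positive integers. There are a Cayley graph and a sequence $\{f_n\}$ with $Cr^dF(ar)\leq\beta(r)$ for all integers $r\geq1$, for which a burning ball of radius $m$ can be contained.
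\end{thmi}

Second, there are groups in which a similar saving is available for all initial fires.

\begin{thmi}[Theorem~\ref{thm:e}]\label{i:e}
Let $1\leq a<e$. There are $\epsilon>0$ and a Cayley graph of intermediate growth that has the $\{\lfloor\beta(n/a)^{1-\epsilon}\rfloor\}$-containment property.
\end{thmi}

By Theorem~\ref{i:lower}, no such graph exists for $a=4$. We do not close the remaining gap between the two constants.

\begin{qui}
Does Theorem~\ref{i:e} hold for $e\leq a<4$?
\end{qui}

The numbers $4$ and $e$ are the optimal deterministic and randomized competitive ratios for \emph{online bidding}, see Chrobak, Kenyon, Noga and Young~\cite{CKNY08}. Our examples force the fire to solve that problem.

\subsection*{Outline.}
Section~\ref{sec:prelim} fixes notation and collects elementary facts. Theorem~\ref{i:lower} is proved in Section~\ref{sec:growth}, and Theorem~\ref{i:char} with its corollaries in Section~\ref{sec:coarse}. The examples for Theorems~\ref{i:four} and~\ref{i:e} are constructed in Sections~\ref{sec:four} and~\ref{sec:groups} respectively.

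\section{Preliminaries on containment strategies}\label{sec:prelim}

We write $B(X,r)$ for the set of vertices within distance $r$ of $X$, and $o$ for the base vertex. The functions $\beta$ and $F$ are extended to real arguments by rounding down.

\begin{definition}
Let $X_0$ be a finite set of vertices. An \emph{$\{f_n\}$-strategy} for $X_0$ is a sequence of vertex sets $W_1,W_2,\dots$ with $|W_n|\leq f_n$ and $W_n\cap X_{n-1}=\emptyset$, where
\[ X_n=B(X_{n-1},1)\setminus(W_1\cup\dots\cup W_n). \]
The strategy \emph{contains} the fire if $\bigcup_nX_n$ is finite.
\end{definition}

\begin{remark}\label{rem:basic}
The following facts are used throughout.
\begin{enumerate}
\item Let $x_0,\dots,x_l$ be a path with $x_0\in X_t$ and $l\leq r$. If $x_1,\dots,x_l$ avoid $W_1\cup\dots\cup W_{t+r}$, then $x_l\in X_{t+r}$.
\item A strategy that contains $X_0$ contains each of its subsets, so it is enough to consider the initial fires $B(o,m)$.
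\item Containment is preserved when the partial sums $F$ are increased, since the same vertices can then be protected in the same order and no later.
\end{enumerate}
\end{remark}

A vertex-transitive graph is \emph{unimodular} if it satisfies the mass transport principle: $\sum_x\mu(x,z)=\sum_x\mu(z,x)$ for every vertex $z$ and every function $\mu\geq0$ on pairs of vertices that is invariant under all automorphisms. Cayley graphs are unimodular, and so are vertex-transitive graphs of subexponential growth; see~\cite{SW90} and~\cite[Chapter 8]{LP16}. On a vertex-transitive graph $\beta$ is submultiplicative. Hence $\lambda=\lim\beta(n)^{1/n}$ exists, and $\beta(n)\geq\lambda^n$ for all $n$.

\begin{lemma}\label{lem:packing}
In a vertex-transitive graph, $\beta(n)/n\geq\beta(m)/(6m)$ for $1\leq m\leq n$.
\end{lemma}
\begin{proof}
On a geodesic ray from $o$, take the vertices at distances $0,\,2m+1,\,2(2m+1),\dots$ up to $n-m$. The balls of radius $m$ about them are disjoint and lie in $B(o,n)$. Their number is at least $\max\{1,(n-m)/(3m)\}\geq n/(6m)$.
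\end{proof}

The strategies in our examples have the following form.

\begin{lemma}\label{lem:check}
Let $1\leq n_1<\dots<n_J$, and let $U_1,\dots,U_J$ be finite sets of vertices. Suppose that every path $x_0,\dots,x_{n_J}$ with $x_0\in X_0$ satisfies $x_{n_j}\in U_j$ for some $j$. Then protecting $U_j\setminus X_{n_j-1}$ in turn $n_j$, for each $j$, contains the fire.
\end{lemma}
\begin{proof}
Suppose that some vertex ignites in turn $n_J$. Tracing back gives a path $x_0,\dots,x_{n_J}$ such that $x_0\in X_0$ and $x_i$ ignites in turn $i$ for every $i\geq1$. For some $j$ we have $x_{n_j}\in U_j\setminus X_{n_j-1}$, so this vertex is protected in turn $n_j$, a contradiction. Thus nothing ignites in turn $n_J$, and hence nothing ignites later.
\end{proof}

\section{Lower bounds from the growth function}\label{sec:growth}

The lower bounds of~\cite{ABK20} apply an isoperimetric inequality in every turn. We instead let the fire run for many turns at once, and show that it nearly fills a ball about one of its vertices. The averaging argument is the one behind the isoperimetric inequality of Coulhon and Saloff-Coste~\cite{CSC93}, in its mass transport form. A related pigeonhole argument along the fibers of a direct product appears in~\cite{ABGK}.

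\begin{lemma}\label{lem:spread}
Let $G$ be a unimodular vertex-transitive graph, let $X\neq\emptyset$ and $W$ be finite sets of vertices, and let $R\geq1$ be an integer. There is $x\in X$ such that at least
\[ \Bigl(1-\frac{R|W|}{|X|}\Bigr)\beta(R) \]
vertices are endpoints of paths $x=x_0,\dots,x_l$ with $l\leq R$ and $x_1,\dots,x_l\notin W$.
\end{lemma}
\begin{proof}
Given a vertex $x$, choose $y$ uniformly in $B(x,R)$, and then choose a geodesic $x=x_0,\dots,x_l=y$ uniformly. Let $\mu(x,z)$ be the probability that $z\in\{x_1,\dots,x_l\}$. The function $\mu$ is invariant under automorphisms, and $\sum_z\mu(x,z)\leq R$. By mass transport, $\sum_x\mu(x,z)\leq R$ for every $z$. Therefore
\[ \sum_{x\in X}\sum_{z\in W}\mu(x,z)\leq R|W|. \]
So for some $x\in X$, the set $\{x_1,\dots,x_l\}$ meets $W$ with probability at most $R|W|/|X|$. The lemma follows because $y$ is uniform among $\beta(R)$ vertices.
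\end{proof}

\begin{proposition}\label{prop:doubling}
Let $G$ be a unimodular vertex-transitive graph, let $r_0\geq1$ be an integer, and suppose that~\eqref{eq:main} holds for $r=r_0,2r_0,4r_0,\dots$. If an $\{f_n\}$-strategy has $|X_{2r_0}|\geq\beta(r_0)/2$, then $|X_{2r}|\geq\beta(r)/2$ for all these $r$.
\end{proposition}
\begin{proof}
Assume that $|X_{2r}|\geq\beta(r)/2$. Apply Lemma~\ref{lem:spread} with $X=X_{2r}$, $W=W_1\cup\dots\cup W_{4r}$ and $R=2r$. We have
\[ \frac{R|W|}{|X|}\leq\frac{4rF(4r)}{\beta(r)}\leq\frac12. \]
By Remark~\ref{rem:basic}(1), all endpoints given by the lemma lie in $X_{4r}$. Hence $|X_{4r}|\geq\beta(2r)/2$, and the statement follows by induction.
\end{proof}

For graphs that are not unimodular we use a series criterion. It also gives a short proof of Lehner's lower bound~\cite{Le19}, valid for all vertex-transitive graphs.

\begin{proposition}\label{prop:exp}
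Let $G$ be a vertex-transitive graph with growth rate $\lambda>1$. If an $\{f_n\}$-strategy contains $B(o,m)$, then $\sum_jf_j\lambda^{-j}\geq\lambda^m$. In particular, the $\{f_n\}$-containment property implies that $\sum_jf_j\lambda^{-j}$ diverges.
\end{proposition}
\begin{proof}
Let $K$ be the finite set of vertices that ever burn, and let $y\in B(o,m+n)\setminus K$. Take a path $x_0,\dots,x_l=y$ with $x_0\in B(o,m)$ and $l\leq n$. Some vertex of this path is eventually protected; let $x_i$ be the first one. Then $x_{i-1}\in X_{i-1}$, so $x_i\in W_j$ for some $j\leq i$, and $y\in B(x_i,n-j)$. It follows that
\[ \beta(m+n)\leq|K|+\sum_{j=1}^nf_j\,\beta(n-j)\qquad(n\geq0). \]
For $0<t<1/\lambda$ put $V(t)=\sum_{n\geq0}\beta(n)t^n<\infty$. Multiplying by $t^n$ and summing gives
\[ t^{-m}\Bigl(V(t)-\sum_{n<m}\beta(n)t^n\Bigr)\leq\frac{|K|}{1-t}+V(t)\sum_{j\geq1}f_j\lambda^{-j}. \]
Since $\beta(n)\geq\lambda^n$, we have $V(t)\to\infty$ as $t\uparrow1/\lambda$. Divide by $V(t)$ and take this limit.
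\end{proof}

\begin{theorem}\label{thm:lower}
Let $G$ be a vertex-transitive graph. If~\eqref{eq:main} holds for all large integers $r$, then $G$ does not have the $\{f_n\}$-containment property. If $G$ is unimodular and~\eqref{eq:main} holds for all integers $r\geq1$, then no non-empty fire can be contained.
\end{theorem}
\begin{proof}
Let $G$ be unimodular. For the first statement, apply Proposition~\ref{prop:doubling} with $r_0$ large and $X_0=B(o,r_0)$. For the second, apply it with $r_0=1$; this is possible because $|X_2|\geq|X_1|\geq\beta(1)-f_1\geq\beta(1)/2$.

If $G$ is not unimodular, then $\lambda>1$, and~\eqref{eq:main} gives $f_n\leq\beta(\lceil n/4\rceil)=\lambda^{n/4+o(n)}$ for large $n$. So $\sum f_n\lambda^{-n}$ converges, and Proposition~\ref{prop:exp} applies.
\end{proof}

\section{Coarse invariance and the containment threshold}\label{sec:coarse}

Following~\cite{BST12}, a map $\phi\colon H\to G$ between the vertex sets of two graphs is \emph{regular} if, for some integer $\kappa\geq1$, adjacent vertices have images at distance at most $\kappa$ and every fiber has at most $\kappa$ elements. Quasi-isometries between graphs of bounded degree are regular, and so are inclusions of subgraphs.

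\begin{proposition}\label{prop:regular}
Let $\phi\colon H\to G$ be a regular map, where $G$ has bounded degree. If $G$ has the coarse $\{f_n\}$-containment property, then so does $H$.
\end{proposition}
\begin{proof}
Two successive rescalings of $F$ compose to a single one, so we may assume that $G$ has the $\{f_n\}$-containment property. Let $X_0$ be an initial fire in $H$. Let $\{W_j\}$ contain $Y_0=\phi(X_0)$ in $G$, with burning sets $Y_j$. In turn $n$ of the game on $H$, protect the vertices that are not burning in the sets
\[ \phi^{-1}\bigl(B(W_j,\kappa)\bigr),\qquad\kappa(n-1)<j\leq\kappa n. \]
The first $n$ turns use at most $\kappa bF(\kappa n)$ vertices, where $b$ bounds the size of the balls of radius $\kappa$ in $G$.

We claim that $\phi(X_n)\subseteq Y_{\kappa n}$. Let $x\in X_n\setminus X_{n-1}$, with a neighbor $x'\in X_{n-1}$. Since $x$ was not protected, $B(\phi(x),\kappa)$ avoids $W_1\cup\dots\cup W_{\kappa n}$. This ball contains a geodesic from $\phi(x')$ to $\phi(x)$, of length at most $\kappa$. By induction $\phi(x')\in Y_{\kappa(n-1)}$, and so $\phi(x)\in Y_{\kappa n}$. This proves the claim. As $\bigcup Y_j$ is finite and $\phi$ has finite fibers, $\bigcup X_n$ is finite.
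\end{proof}

Write $\beta_H\preccurlyeq\beta_G$ if $\beta_H(n)\leq\kappa\beta_G(\kappa n)$ for some integer $\kappa$ and all $n$. This holds whenever there is a regular map $H\to G$. Two growth functions are \emph{equivalent} if the relation holds in both directions. Consider the condition
\begin{equation}\label{eq:star}
\text{there is an integer $C\geq1$ with }\beta(n)\leq Cn\,F(Cn)\text{ for infinitely many }n.
\end{equation}
If $\beta_G$ satisfies~\eqref{eq:star} and $\beta_H\preccurlyeq\beta_G$, then $\beta_H$ satisfies it with $2\kappa^2C$ in place of $C$, at the radii $\lfloor n/\kappa\rfloor$.

\begin{theorem}\label{thm:char}
Let $G$ be a graph of bounded degree that is quasi-isometric to a vertex-transitive graph. Then $G$ has the coarse $\{f_n\}$-containment property if and only if~\eqref{eq:star} holds.
\end{theorem}
\begin{proof}
Both statements are invariant under quasi-isometry, so we may assume that $G$ is vertex-transitive. Suppose that $G$ has the containment property with partial sums $CF(Cn)$. By Theorem~\ref{thm:lower}, $\beta(r)<8CrF(4Cr)$ for infinitely many $r$, which gives~\eqref{eq:star}.

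The converse is the sphere strategy of~\cite{DMT17}. Let $X_0=B(o,m)$, and choose $n\geq4m+4$ with $\beta(n)\leq CnF(Cn)$. Some sphere about $o$ with radius in $(n/2,n]$ has at most $2\beta(n)/n\leq2CF(Cn)$ vertices. The fire does not reach this sphere in the first $\lceil n/4\rceil$ turns. The sequence with partial sums $t\mapsto4CF(4Ct)$ allows us to protect all of it in these turns.
\end{proof}

\begin{corollary}\label{cor:complete}
Let $G$ and $H$ be graphs of bounded degree, each quasi-isometric to a vertex-transitive graph. Then $H$ has every coarse containment property of $G$ if and only if $\beta_H\preccurlyeq\beta_G$.
\end{corollary}
\begin{proof}
We may assume that both graphs are vertex-transitive. Sufficiency follows from Theorem~\ref{thm:char}. Suppose that $\beta_H\not\preccurlyeq\beta_G$. For each $k$ choose $n_k\geq1$ with $\beta_H(n_k)>k\beta_G(kn_k)$, and put
\[ N_k=kn_k,\qquad b_k=\lceil\beta_G(N_k)/N_k\rceil\leq2\beta_G(N_k)/N_k. \]
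Keep an infinite set of indices along which $N_k$ increases and $b_k$ does not decrease. Let $F(n)=b_k$, where $k$ is the largest index kept with $N_k\leq n$, and let $F(n)=0$ if there is none. Then $\beta_G$ satisfies~\eqref{eq:star} with $C=1$.

Now fix $C$, and let $k$ be the index that defines $F(Cn)$. It tends to infinity with $n$, so for large $n$ we have $n\geq N_k/C\geq n_k$. By Lemma~\ref{lem:packing},
\[ \frac{\beta_H(n)}{n}\geq\frac{\beta_H(n_k)}{6n_k}>\frac{k^2\beta_G(N_k)}{6N_k}\geq\frac{k^2}{12}F(Cn)>CF(Cn) \]
for all large $n$. So $\beta_H$ does not satisfy~\eqref{eq:star}.
\end{proof}

\begin{corollary}\label{cor:exponent}
Let $G$ be a vertex-transitive graph, let $\alpha=\liminf\log\log\beta(n)/\log n$, and let $\gamma>0$. Then $G$ has the $\{\lfloor e^{n^\gamma}\rfloor\}$-containment property if $\gamma>\alpha$, and does not have it if $\gamma<\alpha$.
\end{corollary}
\begin{proof}
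Choose $\gamma'$ strictly between $\alpha$ and $\gamma$. If $\gamma<\alpha$, then $8rF(4r)\leq32r^2e^{(4r)^\gamma}\leq e^{r^{\gamma'}}\leq\beta(r)$ for large $r$, and Theorem~\ref{thm:lower} applies. If $\gamma>\alpha$, then for each $m$ there is $n>m$ with $\beta(n)\leq e^{n^{\gamma'}}\leq f_{n-m}$. Protecting the sphere of radius $n$ in turn $n-m$ contains $B(o,m)$.
\end{proof}

\section{Optimality of the constant four}\label{sec:four}

The next lemma is the folklore lower bound for deterministic online bidding~\cite{CKNY08}. We include a proof because we need an additive constant.

\begin{lemma}\label{lem:bid}
Let $1\leq a<4$ and $b\geq1$. There is an integer $J\geq1$ such that no sequence of integers $0=\tau_0<\tau_1<\dots<\tau_l=J$ satisfies
\begin{equation}\label{eq:bid}
\tau_1+\dots+\tau_{i+1}\leq a\tau_i+b\qquad(0\leq i<l).
\end{equation}
\end{lemma}
\begin{proof}
The increasing sequences that start at $0$ and satisfy~\eqref{eq:bid} form a finitely branching tree, and it is enough to show that this tree is finite. Otherwise K\"onig's lemma gives an infinite such sequence. Let $\Sigma_i=\tau_1+\dots+\tau_i$ and fix $a<a'<4$. Since $\tau_i\to\infty$, we have $\Sigma_{i+1}\leq a'(\Sigma_i-\Sigma_{i-1})$ for large $i$. The ratios $\rho_i=\Sigma_{i+1}/\Sigma_i$ then satisfy
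\[ \rho_i\leq a'(1-1/\rho_{i-1})\leq(a'/4)\rho_{i-1}. \]
Hence $\rho_i\to0$, which contradicts $\rho_i>1$.
\end{proof}

\begin{theorem}\label{thm:four}
Let $1\leq a<4$, and let $C,d,m$ be positive integers. There are a Cayley graph of a finitely generated abelian group and a sequence $\{f_n\}$ such that $Cr^dF(ar)\leq\beta(r)$ for all integers $r\geq1$, and an $\{f_n\}$-strategy contains $B(o,m)$.
\end{theorem}

The group will have $J$ finite factors of rapidly decreasing size. A ball of radius $j$ fills the first $j$ of them, but a path can fill the $j$-th factor only by completing a task of length at least $j$. Paths that are late in doing so pass through a small set, which the player protects.

\begin{proof}
Take $J$ from Lemma~\ref{lem:bid} with $b=m+1$. Let $\Omega=\prod_{\tau=1}^J\{1,\dots,\tau\}$, and define integers $w_J,\dots,w_1$ by $w_j=1+|\Omega|\sum_{i>j}w_i$. For a large integer $q$, let $K_j$ be the group of functions $\Omega\to\Z/q^{w_j}\Z$, and put $P_j=|K_1|\cdots|K_j|$. For $1\leq s\leq\tau\leq J$ let
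\[ K(\tau,s)=\{(g_1,\dots,g_\tau)\in K_1\times\dots\times K_\tau: g_j(\omega)=0\text{ for all $j$ whenever }\omega_\tau\neq s\}. \]
Consider the Cayley graph of $\Z^d\times K_1\times\dots\times K_J$ whose generators are the standard generators of $\Z^d$ and the elements of all the subgroups $K(\tau,s)$. Since $K(j,1)+\dots+K(j,j)=K_1\times\dots\times K_j$, there is $c>0$ independent of $q$ such that
\begin{equation}\label{eq:ball4}
\beta(r)\geq c\,r^dP_{\min\{r,J\}}\qquad(r\geq1).
\end{equation}

Let $n_j=\lfloor a(j-1)\rfloor+1$ and
\[ U_j=\{g\in B(o,m+n_j):g_j(\omega)=0\text{ for some }\omega\in\Omega\}. \]
With $C'=(2m+2n_J+1)^d|\Omega|$, we have $|U_j|\leq C'P_Jq^{-w_j}=C'P_j/q$. Put $f_{n_j}=|U_j|$, and $f_n=0$ for all other $n$. As $n_j\leq ar$ implies $j\leq r$, we get $F(ar)\leq JC'P_{\min\{r,J\}}/q$. By~\eqref{eq:ball4}, the required inequality holds once $q$ is large.

It remains to verify the hypothesis of Lemma~\ref{lem:check} for $X_0=B(o,m)$. Suppose that a path $x_0,\dots,x_{n_J}$ from $X_0$ has $x_{n_j}\notin U_j$ for all $j$. Extend it backwards to $o$ by at most $m$ steps. Give each step that is not a generator of $\Z^d$ one label $(\tau,s)$ such that the step lies in $K(\tau,s)$. Say that $\tau$ is \emph{completed} once all the labels $(\tau,1),\dots,(\tau,\tau)$ have appeared.

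For each $j$, some $\tau\geq j$ is completed by the time the path reaches $x_{n_j}$. Otherwise, choose $\omega\in\Omega$ such that for every $\tau\geq j$ the label $(\tau,\omega_\tau)$ has not yet appeared. The $K_j$-component of every step so far vanishes at $\omega$, so $x_{n_j}\in U_j$, contrary to assumption.

Put $\tau_0=0$, and while $\tau_i<J$ let $\tau_{i+1}$ be the first number greater than $\tau_i$ to be completed. Then $\tau_1,\dots,\tau_{i+1}$ are all completed within $m+n_{\tau_i+1}\leq a\tau_i+m+1$ steps. Each step has at most one label, so~\eqref{eq:bid} holds. This contradicts the choice of $J$.
\end{proof}

\section{Examples among groups of intermediate growth}\label{sec:groups}

To contain all initial fires in one graph, we need a version of the previous example at infinitely many scales. The role of the finite factors is played by a group whose logarithmic growth, at these scales, is linear and then flat.

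\begin{proposition}\label{prop:plateau}
There are a group $\Gamma$ of intermediate growth, a finite symmetric generating set $S$ containing $1$, and sequences $R_k,E_k\to\infty$ such that
\[ \lim_{k\to\infty}\frac{\log|S^{\lfloor tR_k\rfloor}|}{E_k}=\min\{t,1\}\qquad\text{for every }t>0. \]
Moreover, $|S^n|\geq e^{\sqrt n}$ for all large $n$.
\end{proposition}

We construct $\Gamma$ as a diagonal product of finite extensions of Grigorchuk's group. This method of prescribing growth is due to Kassabov and Pak~\cite{KP13}. Placing non-commuting lamp generators far apart is an idea used in~\cite{BE14} and~\cite{BZ21}. What we add is control of the growth up to a factor $1+o(1)$ in the exponent.

\subsection{The building blocks}

Let $Q$ be the first Grigorchuk group, acting on the right on the rooted binary tree. Let $T$ consist of the identity and the four standard generating involutions. Let $Z_\ell=\{0,1\}^\ell$, and let $Z$ be the orbit of the ray $\xi=1^\infty$. The wreath product $L\wr_ZQ$ consists of pairs $(\varphi,q)$, where $q\in Q$ and the \emph{lamp configuration} $\varphi\colon Z\to L$ has finite support. Its multiplication is
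\[ (\varphi,q)(\varphi',q')=\bigl(z\mapsto\varphi(z)\varphi'(zq),\,qq'\bigr), \]
and $L\wr_{Z_\ell}Q$ is defined in the same way. We use three known facts:
\begin{itemize}
\item $Q$ acts transitively on every level $Z_\ell$;
\item $|T^n|\geq e^{\sqrt n}$ for all large $n$, see~\cite{EZ20};
\item $L\wr_ZQ$ has subexponential growth for every finite group $L$, by Bartholdi and Erschler~\cite[Section 5]{BE12}.
\end{itemize}

Let $A=\langle u,\theta\rangle\cong(\Z/2\Z)^2$ and $A'=\langle v\rangle\cong\Z/2\Z$. For $N\geq3$, let $D_N$ be the dihedral group generated by the permutations $u(i)=-i$ and $v(i)=1-i$ of the cycle $\Z/N\Z$. Put $L_N=(\Z/2\Z)^{\Z/N\Z}\rtimes D_N$, and let $\theta\in L_N$ be the indicator function of $0$. Since $u$ fixes $0$, both $A$ and $A'$ are subgroups of $L_N$. Define
\[ \Gamma_0=(A\times A')\wr_ZQ,\qquad\Gamma(\ell,N)=L_N\wr_{Z_\ell}Q. \]
Each of these groups contains $Q$ and a copy of $A\times A'$. In $\Gamma_0$, the pair $(\alpha,\alpha')$ is placed at $\xi$. In $\Gamma(\ell,N)$, the element $\alpha$ is placed at $\xi_\ell=1^\ell$, and $\alpha'$ at its sibling $\eta_\ell=1^{\ell-1}0$. In each group let $S=(A\times A')\,T\,(A\times A')$. For $n\geq1$, the elements of $S^n$ are the values of the words
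\begin{equation}\label{eq:word}
c_0t_1c_1\cdots t_nc_n,\qquad t_i\in T,\quad c_i=(\alpha_i,\alpha_i')\in A\times A'.
\end{equation}
Put $q_i=t_1\cdots t_i$. In $\Gamma(\ell,N)$, the lamp of~\eqref{eq:word} at $z$ is an ordered product over $i=0,\dots,n$. Its $i$-th factor is $\alpha_i$ if $zq_i=\xi_\ell$, is $\alpha_i'$ if $zq_i=\eta_\ell$, and is $1$ otherwise.

\begin{lemma}\label{lem:hide}
For every $n$ there is $\ell_0$ with the following property. For $\ell\geq\ell_0$ and $N\geq3$, the value in $\Gamma(\ell,N)$ of a word~\eqref{eq:word} is determined by its value in $\Gamma_0$.
\end{lemma}
\begin{proof}
An element $q\in Q$ satisfies $\xi_\ell q=\eta_\ell$ for at most one $\ell$, namely the first position at which $\xi q$ differs from $\xi$. So for large $\ell$, no element of $T^n$ carries $\xi_\ell$ to $\eta_\ell$, and no sequence $zq_0,\dots,zq_n$ visits both points. The lamp at $z$ is then
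\[ \prod_{i:\,zq_i=\xi_\ell}\alpha_i\cdot\prod_{i:\,zq_i=\eta_\ell}\alpha_i'. \]
Now $zq_i=\xi_\ell$ exactly when $z$ is a prefix of $\xi q_i^{-1}$. As $A$ is abelian, the first product is the product of the $A$-components of the $\Gamma_0$-lamps over all rays with prefix $z$. Tree automorphisms preserve pairs of siblings, so the second product is obtained in the same way from the $A'$-components and the sibling of $z$. The $Q$-components of the two values agree.
\end{proof}

\begin{lemma}\label{lem:count}
Fix $\ell\geq1$ and put $p=2^\ell$. Let $\mathcal L_N(n)$ be the number of lamp configurations of elements of $S^n$ in $\Gamma(\ell,N)$. There is $\sigma=\sigma(\ell)>0$ such that, for every $t>0$,
\[ \lim_{N\to\infty}\frac{\log\mathcal L_N(\lfloor tNp/\sigma\rfloor)}{Np\log2}=\min\{t,1\}. \]
\end{lemma}
\begin{proof}
Let $\mathbf t=t_1\cdots t_n$ be a word in $T$ and let $z\in Z_\ell$. Delete from the sequence $zq_0,\dots,zq_n$ all terms other than $\xi_\ell$ and $\eta_\ell$. Let $\nu_z(\mathbf t)$ be the number of maximal runs of $\xi_\ell$ in what remains. For a concatenation,
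\begin{equation}\label{eq:concat}
\nu_z(\mathbf t)+\nu_{zq_n}(\mathbf t')-1\leq\nu_z(\mathbf t\mathbf t')\leq\nu_z(\mathbf t)+\nu_{zq_n}(\mathbf t').
\end{equation}
Let $\nu(n)$ be the maximum of $\sum_z\nu_z(\mathbf t)$ over words of length $n$. By~\eqref{eq:concat} it is subadditive, so $\sigma=\lim\nu(n)/n$ exists. Repeating a word that moves $\xi_\ell$ to $\eta_\ell$ and back shows that $\sigma>0$.

\emph{Upper bound.} The lamp at $z$ lies in $A'(AA')^{\nu_z}$. An element of $A'(AA')^j$ has its $(\Z/2\Z)^{\Z/N\Z}$-part supported on $j$ points $g_1(0),\dots,g_j(0)$, where $g_i\in D_N$ and $g_{i+1}\in g_i\{1,u,v,uv\}$. Consecutive points are equal or adjacent in the cycle, so the support lies in an arc of at most $\min\{j,N\}$ points. Hence $|A'(AA')^j|\leq2N^2\,2^{\min\{j,N\}}$. There are at most $(n+2)^p$ possible vectors $(\nu_z)$, and therefore
\[ \mathcal L_N(n)\leq\bigl(2N^2(n+2)\bigr)^p\,2^{\min\{\nu(n),\,Np\}}. \]
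This gives the upper bound for the limit.

\emph{Lower bound.} Fix $\mathbf t$. Each letter $\alpha_i$ or $\alpha_i'$ in~\eqref{eq:word} affects only one lamp, so the lamps at different points can be chosen independently. Let $j=\min\{\nu_z(\mathbf t),N\}$. Use one letter $\theta^{\epsilon_i}u$, with $\epsilon_i\in\{0,1\}$, in each of the first $j$ runs of $\xi_\ell$. Use one letter $v$ in each run of $\eta_\ell$ between them, and trivial letters elsewhere. Since $uv$ is a rotation by one step, the $2^j$ choices give different lamps at $z$. Thus
\begin{equation}\label{eq:lamplower}
\log_2\mathcal L_N(n)\geq\sum_z\min\{\nu_z(\mathbf t),N\}.
\end{equation}
It is therefore enough to find words of length $n$ with $\nu_z\geq(\sigma/p-o(1))n$ for all $z$ simultaneously.

Let $\bar Q$ be the finite permutation group that $Q$ induces on $Z_\ell$, and let $\kappa$ be its diameter with respect to $T$. Take $\mathbf t$ of length $n_0$ attaining $\nu(n_0)$. For $g\in\bar Q$, form $\mathbf t^g$ by placing a word for $g$ before $\mathbf t$, and a word after $\mathbf t$ that makes the product trivial in $\bar Q$. We can do this with length at most $n_0+2\kappa$, and $\nu_z(\mathbf t^g)\geq\nu_{zg}(\mathbf t)$. Concatenate the words $\mathbf t^g$ over all $g\in\bar Q$, and repeat the result $j$ times. The length is at most $j|\bar Q|(n_0+2\kappa)$. By~\eqref{eq:concat} and transitivity, every $z$ has
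\[ \nu_z\geq j\sum_{g\in\bar Q}\bigl(\nu_{zg}(\mathbf t)-1\bigr)=j|\bar Q|\Bigl(\frac{\nu(n_0)}p-1\Bigr). \]
The ratio of this bound to $j|\bar Q|(n_0+2\kappa)$ tends to $\sigma/p$ as $n_0\to\infty$. Padding with the letter $1\in T$ gives the required words of every large length.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plateau}]
We choose $1=\ell_1<\ell_2<\cdots$ and $N_1,N_2,\dots$ inductively. Write
\[ R_k=\frac{N_k2^{\ell_k}}{\sigma(\ell_k)},\qquad E_k=N_k2^{\ell_k}\log2,\qquad C_k=\prod_{j<k}|L_{N_j}|^{2^{\ell_j}}. \]
Let $\mathcal L^{(k)}$ count the lamp configurations in $\Gamma(\ell_k,N_k)$, and let $\beta_0$ be the growth function of $\Gamma_0$ with respect to $S$. Once $\ell_k$ is chosen, take $N_k$ so large that $R_k,E_k\geq k$ and
\begin{gather*}
\bigl|\log\mathcal L^{(k)}(\lfloor tR_k\rfloor)-E_k\min\{t,1\}\bigr|\leq E_k/k\quad\text{for }t=\tfrac1k,\tfrac2k,\dots,k,\\
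\log\bigl(C_k\beta_0(kR_k)\bigr)\leq E_k/k.
\end{gather*}
This is possible by Lemma~\ref{lem:count} and because $\beta_0$ is subexponential. Then take $\ell_{k+1}>\ell_k$ at least as large as the $\ell_0$ of Lemma~\ref{lem:hide} for $n=\lfloor kR_k\rfloor$.

Embed $Q$ and $A\times A'$ diagonally in $\Gamma_0\times\prod_k\Gamma(\ell_k,N_k)$. Let $\Gamma$ be the subgroup they generate, again with $S=(A\times A')T(A\times A')$. For $n\leq kR_k$, Lemma~\ref{lem:hide} shows that an element of $S^n$ is determined by its $\Gamma_0$-component and its lamp configurations in the factors of index at most $k$. Hence
\[ \mathcal L^{(k)}(n)\leq|S^n|\leq C_k\,\beta_0(n)\,\mathcal L^{(k)}(n). \]
Since $|S^n|$ is monotone, the stated limit follows for every $t>0$. Exponential growth would make this limit linear in $t$, so $\Gamma$ has subexponential growth. Finally, $S^n$ maps onto $T^n$, which gives $|S^n|\geq e^{\sqrt n}$ for large $n$.
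\end{proof}

\subsection{A generating set that slows the fire}

\begin{theorem}\label{thm:e}
Let $1\leq a<e$. There are $\epsilon>0$ and a Cayley graph of a direct power of $\Gamma$ that has the $\{f_n\}$-containment property for $f_n=\lfloor\beta(n/a)^{1-\epsilon}\rfloor$.
\end{theorem}

The proof follows the plan of Theorem~\ref{thm:four}. Here partially completed tasks add up, so Lemma~\ref{lem:bid} is replaced by a weighted average, as in the lower bound for randomized bidding in~\cite{CKNY08}.

\begin{proof}
Choose $J$ and $\delta\in(0,1)$ such that, with $\Lambda=\sum_{j=1}^J1/j$,
\begin{equation}\label{eq:J}
a\Bigl(\frac2\Lambda+\frac1e\Bigr)<1-\delta.
\end{equation}
Choose positive integers $w_J,\dots,w_1$ with $\delta w_j\geq1+\sum_{i>j}w_i$. Put $\bar w_j=w_1+\dots+w_j$, $\epsilon=1/(2\bar w_J)$ and $M=J!$. Consider the group $\Gamma^{w_1}\times\dots\times\Gamma^{w_J}$, and let $|g|_j$ be the largest $S$-length of a coordinate of $g$ in the $j$-th factor. As generating set take $S_1\cup\dots\cup S_J$, where
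\[ S_\tau=\{g:\ |g|_j\leq M/\tau\text{ for }j\leq\tau,\ \ |g|_j=0\text{ for }j>\tau\}. \]
Let $\beta$ be the growth function of this Cayley graph. It is of intermediate growth, since $\Gamma$ is.

Fix $X_0=B(o,m)$. Write $R=R_k$ and $E=E_k$; below, $o(1)$ refers to $k\to\infty$. Put $\rho=\lceil R/M\rceil$, $h=\lceil a\rho\rceil$ and $n_j=jh$, so that $Mh=(a+o(1))R$. Define
\[ U_j=\{g:\ |g|_j\leq(1-\delta)R,\ \ |g|_i\leq3JR\text{ for all }i\}. \]

We first check that $U_j$ can be protected in turn $n_j$. The set $S_j^{j\rho}$ includes all elements of the first $j$ factors whose coordinates have length at most $R$. By Proposition~\ref{prop:plateau},
\begin{align*}
\log\beta(n_j/a)&\geq\log\beta(j\rho)\geq(\bar w_j-o(1))E,\\
\log|U_j|&\leq(\bar w_J-\delta w_j+o(1))E\leq(\bar w_j-1+o(1))E.
\end{align*}
Since $(1-\epsilon)\bar w_j\geq\bar w_j-1/2$, we get $|U_j|\leq f_{n_j}$ for all $j$ when $k$ is large.

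We now verify the hypothesis of Lemma~\ref{lem:check}. Let $x_0,\dots,x_{n_J}$ be a path with $x_0\in X_0$. For large $k$, every vertex $x$ on it has $|x|_i\leq M(m+Jh)\leq3JR$ for all $i$. Consider a step of the path whose index lies in $((l-1)h,lh]$, and suppose that it belongs to $S_\tau$. It contributes at most $M/\tau$ to $|x_{n_j}|_j$ when $l\leq j\leq\tau$, and nothing for other $j$. So it contributes nothing to $\sum_j|x_{n_j}|_j/j$ if $\tau<l$, and otherwise at most
\[ \frac M\tau\sum_{j=l}^\tau\frac1j\leq\frac M\tau\Bigl(\frac1l+\log\frac\tau l\Bigr)\leq M\Bigl(\frac1{l^2}+\frac1{el}\Bigr), \]
because $(\log y)/y\leq1/e$. There are $h$ steps for each $l=1,\dots,J$. Using~\eqref{eq:J}, we obtain
\[ \sum_{j=1}^J\frac{|x_{n_j}|_j}j\leq mM\Lambda+Mh\Bigl(2+\frac\Lambda e\Bigr)<(1-\delta)R\Lambda \]
for large $k$, independently of the path. Hence $|x_{n_j}|_j\leq(1-\delta)R$ for some $j$, and then $x_{n_j}\in U_j$. By Lemma~\ref{lem:check} the fire $B(o,m)$ is contained, and $m$ was arbitrary.
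\end{proof}

As a consequence, homogeneous growth cannot be replaced by vertex-transitivity in~\cite[Theorem 5]{DMT17}.

\begin{corollary}
There is a Cayley graph with the $\{f_n\}$-containment property for a positive non-decreasing sequence such that $\sum f_n/s_n$ converges, where $s_n$ is the size of the sphere of radius $n$.
\end{corollary}
\begin{proof}
Take $a=2$ in Theorem~\ref{thm:e}. Apply Lemma~\ref{lem:spread} with $X=B(o,n-1)$, with $W$ the sphere of radius $n$ about $o$, and with $R=3n$. Paths from $X$ that avoid $W$ stay in $X$. Also $\beta(3n)\geq2\beta(n-1)$, since $B(o,3n)$ contains two disjoint balls of radius $n-1$. It follows that $s_n\geq\beta(n-1)/(6n)$. Hence $f_n/s_n\leq6n\,\beta(n-1)^{-\epsilon}$ for $n\geq2$, and this is summable by the lower bound on growth in Proposition~\ref{prop:plateau}.
\end{proof}

\end{document}
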